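\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A null space approach to convex recovery of simultaneously structured matrices and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrices that are both sparse and of low rank, and tensors with several low rank unfoldings, have few degrees of freedom. Combining the norms that promote each structure is known to require far more measurements than this number. In this note we show that the loss is not caused by convexity. We give an explicit dictionary for which $\ell^1$-synthesis recovers all signals of such a model, exactly and stably, under a restricted isometry condition. For $n\times n$ matrices of rank $r$ with $s$ nonzero rows and columns, $O(rs+s\log(en/s))$ Gaussian measurements suffice. For tensors of fixed order $d$ and multilinear rank $r$, $O(nr+r^d)$ suffice. Both orders are optimal. For tensor trains the number is polynomial in $d$, whereas we prove that the tensor nuclear norm needs exponentially many. The programs are convex, but we do not claim that they can be solved efficiently.
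\end{abstract}

\section{Introduction}
In compressed sensing one observes $b=Ax_0+w$, where $A$ has $m$ rows and $\|w\|_2\le\epsilon$, and estimates the structured signal $x_0$ by
\begin{equation}\label{eq:P}
\hat x\in\arg\min_x R(x)\quad\text{subject to }\|Ax-b\|_2\le\epsilon .
\end{equation}
For sparse vectors the regularizer $R$ is the $\ell^1$ norm, and for low rank matrices it is the nuclear norm $\|\cdot\|_*$. In both cases the \emph{restricted isometry property} (RIP) implies a \emph{null space property} (NSP), and random matrices succeed with an optimal number of rows \cite{FR}.

The situation changes when a signal has several structures at once. An $n\times n$ matrix of rank $r$ with $s$ nonzero rows and columns can be recovered by a nonconvex search from about $rs+s\log(en/s)$ Gaussian measurements. Oymak, Jalali, Fazel, Eldar and Hassibi \cite{OJFEH} proved that combinations of the row, column and nuclear norms need order $rn$. Likewise, a tensor of order $d$ and multilinear rank $r$ has about $dnr+r^d$ parameters. Mu, Huang, Wright and Goldfarb \cite{MHWG} proved that the sum of the nuclear norms of its unfoldings needs order $rn^{d-1}$ measurements, and lowered this to $r^{\lfloor d/2\rfloor}n^{\lceil d/2\rceil}$ by a square reshaping. Further lower bounds are in \cite{KSJ}. These works leave open whether some other convex regularizer closes the gap, and \cite{OJFEH} suggests looking for atoms that carry all the structures together.

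The sharp results that we know of concern rank one. Richard, Obozinski and Vert \cite{ROV} analyzed the $(k,q)$-trace norm at sparse rank one matrices, with a bound that is nearly optimal when the nonzero entries have comparable sizes. McRae, Romberg and Davenport \cite{MRD} obtained the order $s\log(en/s)$ for lifted sparse phase retrieval and sparse PCA, using rank one atoms weighted by a mixture of $\ell^1$ and $\ell^2$ norms. For tensors of order three, the tensor nuclear norm gives the order $nr^2$ \cite{YZ,RYC}. None of these norms is known to be efficiently computable. The RIP itself is known to hold with nearly optimal $m$ for the usual tensor formats \cite{RSS}, but its link to recovery has remained partial \cite{RS}.

Our starting point is the work of Chen, Wang and Wang \cite{CWW} on $\ell^1$-synthesis in a dictionary $D$. They observed that only the signal $Dz$ has to be recovered, so that the NSP should be imposed modulo $\ker D$. This allows dictionaries whose coefficients cannot be identified at all. We use such a dictionary, with one atom in every direction of the model.

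\subsection{Overview and main results}
Section \ref{sec:nsp} defines the dictionary and its null space property, and Section \ref{sec:stab} shows that a strong form of this property gives stability. The core of the paper is Theorem \ref{thm:key}, which writes every descent direction as an average of structured vectors of controlled length. It follows that the RIP implies recovery (Theorem \ref{thm:rip}).

Section \ref{sec:tensor} applies this to all tree tensor formats, with or without sparsity. By Theorem \ref{thm:main}, one norm and one Gaussian matrix recover \emph{all} signals of the model once $m$ has the following order.
\begin{center}\small
\begin{tabular}{ll}
\hline
Model & Measurements\\
\hline
rank $r$, $s$ rows and columns & $rs+s\log(en/s)$\\
multilinear rank $r$, $d$ fixed & $nr+r^d$\\
tensor train rank $r$ & $nr^2\,d^3\log d$\\
hierarchical or CP rank $r$ & $(nr+r^3)\,d^3\log d$\\
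\hline
\end{tabular}
\end{center}
No incoherence or conditioning of the signal is assumed. For fixed $d$ these orders are optimal, in the CP case when $r\le\sqrt n$. Proposition \ref{prop:nuc} shows that the tensor nuclear norm cannot reach the second or the third line.

\section{A dictionary and a condition for noiseless recovery}\label{sec:nsp}
Let $\HH$ be a finite dimensional real Euclidean space. We write $\|\cdot\|_2$ for its norm and for the Frobenius norm. A simultaneous structure is given by linear isometries $\Phi_1,\dots,\Phi_L$ from $\HH$ into spaces of matrices, and by positive integers $k_1,\dots,k_L$. Put
\[
\Sigma_c=\{x\in\HH:\ \rank\Phi_ex\le ck_e\ \text{ for }e=1,\dots,L\}.
\]
The model is the closed cone $\Sigma=\Sigma_1$, and we assume that it spans $\HH$.

Unfoldings of a tensor are isometries of this kind. Sparsity is covered too. If $x$ has rows $x_i$, let $\Phi x$ have rows $\mathbf e_i\otimes x_i$, where $\mathbf e_i$ are the standard basis vectors. These rows are orthogonal, so the singular values of $\Phi x$ are the numbers $\|x_i\|_2$, and $\rank\Phi x$ counts the nonzero rows of $x$.

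Consider the norm
\[
f(x)=\frac1L\sum_{e=1}^L\frac{\|\Phi_ex\|_*}{\sqrt{k_e}} .
\]
As a regularizer, $f$ is subject to the lower bounds of \cite{OJFEH,MHWG}. We use it only to normalize the atoms. The dictionary is $D=\{y\in\Sigma:f(y)=1\}$, and its $\ell^1$-synthesis norm is
\begin{equation}\label{eq:norm}
\|x\|_D=\min\Big\{\sum_jf(y_j):\ x=\sum_jy_j,\ y_j\in\Sigma\Big\}.
\end{equation}
The sums are finite, and the minimum is attained by compactness of $D$ and Carath\'eodory's theorem. The triangle inequality gives $\|x\|_D\ge f(x)$, with equality on $\Sigma$. Unless stated otherwise, $R=\|\cdot\|_D$ in \eqref{eq:P}.

Passing from a regularizer to the convex hull of its level set within the model is a construction of Traonmilin and Gribonval \cite{TG}; see also \cite[Lemma 4]{TGV}. They showed that it never enlarges the descent cones. We will show that here it shrinks them to the optimal size.

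\begin{definition}[$D$-NSP]
The matrix $A$ has the $D$-NSP if $\sum_jf(y_j)>f(x)$ whenever $x,y_j\in\Sigma$ and $\sum_jy_j-x\in\ker A\setminus\{0\}$.
\end{definition}

This is the property of \cite{CWW}, of order one, written for our infinite dictionary. Their characterization carries over.

\begin{proposition}
Program \eqref{eq:P} with $\epsilon=0$ recovers every $x\in\Sigma$ as its unique solution if and only if $A$ has the $D$-NSP.
\end{proposition}
\begin{proof}
Recovery of $x$ means that $\|x+v\|_D>\|x\|_D=f(x)$ for all nonzero $v\in\ker A$. Since the minimum in \eqref{eq:norm} is attained, this is the stated condition.
\end{proof}

Nothing is required when $\sum_jy_j=x$, and this exception is essential. For sparse low rank matrices with $r,s\ge2$, the signal $\mathbf e_1\mathbf e_1^T+\mathbf e_2\mathbf e_2^T$ costs the same as one atom or as two. Hence the ordinary NSP for coefficients fails for every $A$.

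\section{Stability analysis under a strong $D$-NSP}\label{sec:stab}
As in \cite{CWW}, we obtain stability from a margin that is measured on the signal. Define the cone
\[
\CC=\{v:\ \|x+v\|_D-\|x\|_D\le\|v\|_2\ \text{for some }x\in\Sigma\}.
\]

\begin{definition}[$D$-SNSP]
The matrix $A$ has the strong $D$-NSP with constant $\gamma>0$ if $\|Av\|_2\ge\gamma\|v\|_2$ for all $v\in\CC$.
\end{definition}

\begin{theorem}\label{thm:stab}
Let $A$ have the $D$-SNSP with constant $\gamma$. For every $x_0\in\HH$ with $\|Ax_0-b\|_2\le\epsilon$, every solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:err}
\|\hat x-x_0\|_2\le2\sigma(x_0)+2\epsilon/\gamma,
\end{equation}
where $\sigma(x_0)=\min_{x\in\Sigma}\|x_0-x\|_D$.
\end{theorem}
\begin{proof}
Let $x\in\Sigma$ attain $\sigma=\sigma(x_0)$, and put $v=\hat x-x_0$. Then
\[
\|x+v\|_D\le\|\hat x\|_D+\sigma\le\|x_0\|_D+\sigma\le\|x\|_D+2\sigma .
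\]
So either $\|v\|_2\le2\sigma$, or $v\in\CC$. In the second case $\gamma\|v\|_2\le\|Av\|_2\le2\epsilon$.
\end{proof}

It remains to find matrices with this property, for which we need to understand $\CC$.

\section{A closer study of the $D$-SNSP}\label{sec:key}
Let $\tau_t(M)$ be the Frobenius distance from a matrix $M$ to the matrices of rank at most $t$. It is the $\ell^2$ norm of the singular values of $M$ after the first $t$. Our one assumption is that the structures can be truncated together.

\begin{definition}[Compatibility]
The maps $\Phi_e$ are $K$-compatible, where $K\ge1$, if for every $z\in\HH$ and all integers $t_e\ge0$ there is $z'\in\HH$ with $\rank\Phi_ez'\le t_e$ for all $e$ and
\[
\|z-z'\|_2\le K\sum_e\tau_{t_e}(\Phi_ez).
\]
\end{definition}

All models in the introduction have $K=1$ (Lemma \ref{lem:comp}).

\subsection{Descent directions are averages of structured vectors}

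\begin{theorem}\label{thm:key}
Let the maps $\Phi_e$ be $K$-compatible, and let $v\in\CC$. There is a random vector $V$, taking finitely many values in $\Sigma_5$, such that
\[
\E V=v,\qquad \E\|V\|_2^2\le145K^2L^2\|v\|_2^2 .
\]
The sum and the difference of any two values of $V$ lie in $\Sigma_8$.
\end{theorem}

The proof uses two lemmas. Fix $x\in\Sigma$, let $\Phi_ex=U_eS_eW_e^T$ be a reduced singular value decomposition, of rank $\rho_e\le k_e$, and define
\begin{align*}
Q_ez&=(I-U_eU_e^T)(\Phi_ez)(I-W_eW_e^T),\\
q(z)&=\sum_e\|Q_ez\|_*/\sqrt{k_e}.
\end{align*}
Then $Q_ex=0$, and for all $z$,
\begin{equation}\label{eq:rank}
\rank Q_ez\le\rank\Phi_ez\le2k_e+\rank Q_ez .
\end{equation}

The first lemma says that the maps $Q_e$ can also be truncated together, with the same constant for every $x$. Its proof adapts a device from \cite[Lemma IV.3]{CWW}, where a large multiple of a fixed vector is added in order to linearize the $\ell^1$ norm.

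\begin{lemma}\label{lem:rel}
For every $y\in\HH$ and all integers $t_e\ge0$ there is $y'\in\HH$ with $\rank Q_ey'\le t_e$ for all $e$ and
\[
\|y-y'\|_2\le K\sum_e\tau_{t_e}(Q_ey).
\]
\end{lemma}
\begin{proof}
For $x=0$ this is compatibility, so let $x\ne0$. Fix $e$. In orthonormal bases extending $U_e$ and $W_e$,
\[
\Phi_e(\lambda x+z)=\begin{pmatrix}\lambda S_e+z_{11}&z_{12}\\ z_{21}&z_{22}\end{pmatrix},
\]
where $z_{22}$ represents $Q_ez$. For $z$ in a bounded set and $\lambda$ large, the rank of this matrix is
\begin{equation}\label{eq:schur}
\rho_e+\rank\big(z_{22}-z_{21}(\lambda S_e+z_{11})^{-1}z_{12}\big),
\end{equation}
and the subtracted term is $O(1/\lambda)$.

Take $z=y$. Replace the block $y_{22}$ by its best approximation of rank at most $t_e$, plus $y_{21}(\lambda S_e+y_{11})^{-1}y_{12}$. The resulting matrix has rank at most $\rho_e+t_e$. Therefore
\[
\tau_{\rho_e+t_e}\big(\Phi_e(\lambda x+y)\big)\le\tau_{t_e}(Q_ey)+O(1/\lambda).
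\]
Now apply compatibility to $\lambda x+y$. It gives $y_\lambda$ such that $\rank\Phi_e(\lambda x+y_\lambda)\le\rho_e+t_e$ for all $e$ and
\[
\|y-y_\lambda\|_2\le K\sum_e\tau_{t_e}(Q_ey)+O(1/\lambda).
\]
The vectors $y_\lambda$ are bounded, so they have a limit point $y'$ as $\lambda\to\infty$. By \eqref{eq:schur} with $z=y_\lambda$, the matrix $Q_ey_\lambda$ is within $O(1/\lambda)$ of a matrix of rank at most $t_e$. Hence $\rank Q_ey'\le t_e$.
\end{proof}

The second lemma splits a model element into pieces at geometric scales. It is a simultaneous version of Stechkin's description of $\ell^1$ by approximation errors; see \cite{DV}. Fix $J$ with $4^J>\max_ek_e$.

\begin{lemma}\label{lem:scale}
Every $y\in\Sigma$ can be written as $y=u+\sum_{l=0}^{J-1}z_l$, where for all $e$ and $l$
\[
Q_eu=0,\qquad\rank Q_ez_l\le\tfrac54\,4^{-l}k_e,
\]
and $\sum_l2^{-l}\|z_l\|_2\le6Kq(y)$.
\end{lemma}
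\begin{proof}
We first show that for every matrix $M$ and every $k\ge1$,
\begin{equation}\label{eq:stech}
\sum_{l\ge0}2^{-l}\tau_{\lfloor4^{-l}k\rfloor}(M)\le2\|M\|_*/\sqrt k .
\end{equation}
As functions of the nonincreasing sequence of singular values, the left side is sublinear and the right side is linear. Every such sequence is a nonnegative combination of sequences made of $p$ ones followed by zeros, so it suffices to check these. The $l$-th term then vanishes unless $4^{-l}k<p$, and it is at most $2^{-l}\sqrt p$. The sum is thus at most $2\sqrt{p/k}\,\sqrt p$, which proves \eqref{eq:stech}.

Put $t_{e,l}=\lfloor4^{-l}k_e\rfloor$ and $\eta_l=K\sum_e\tau_{t_{e,l}}(Q_ey)$. Lemma \ref{lem:rel} gives $y^{(l)}$ with $\rank Q_ey^{(l)}\le t_{e,l}$ and $\|y-y^{(l)}\|_2\le\eta_l$. Since $y\in\Sigma$, \eqref{eq:rank} shows that $\eta_0=0$, so $y^{(0)}=y$. Set $u=y^{(J)}$ and $z_l=y^{(l)}-y^{(l+1)}$. The rank conditions hold because $t_{e,J}=0$ and rank is subadditive. Finally $\|z_l\|_2\le\eta_l+\eta_{l+1}$, so \eqref{eq:stech} yields
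\[
\sum_l2^{-l}\|z_l\|_2\le3\sum_{l\ge0}2^{-l}\eta_l\le6Kq(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Since $v\in\CC$, there are $x,y_j\in\Sigma$ with $x+v=\sum_jy_j$ and $\sum_jf(y_j)\le f(x)+\|v\|_2$. Define $Q_e$ and $q$ from this $x$, and let
\[
p=\frac1L\sum_e\frac{\Phi_e^*(U_eW_e^T)}{\sqrt{k_e}} .
\]
Then $\|p\|_2\le1$ and $\langle p,x\rangle=f(x)$. If $Q_ey=U'S'W'^T$ is a reduced singular value decomposition, then $U_eW_e^T+U'W'^T$ has operator norm at most one. Pairing it with $\Phi_ey$ gives
\[
\|\Phi_ey\|_*\ge\langle U_eW_e^T,\Phi_ey\rangle+\|Q_ey\|_* .
\]
Hence $f(y)\ge\langle p,y\rangle+q(y)/L$ for all $y$. Summing over the $y_j$,
\begin{equation}\label{eq:gap}
\frac1L\sum_jq(y_j)\le\sum_jf(y_j)-f(x)-\langle p,v\rangle\le2\|v\|_2 .
\end{equation}

Write $y_j=u_j+\sum_lz_{j,l}$ as in Lemma \ref{lem:scale}, and put
\[
u=\sum_ju_j-x,\quad a_l=\sum_j\|z_{j,l}\|_2,\quad a=\sum_l2^{-l}a_l .
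\]
Then $v=u+\sum_{j,l}z_{j,l}$ and $Q_eu=0$. By \eqref{eq:gap}, $a\le12KL\|v\|_2$.

We now apply Maurey's empirical method \cite{Pi} at each scale. For each $l$ with $a_l>0$, let $\xi_l$ equal $a_lz_{j,l}/\|z_{j,l}\|_2$ with probability $\|z_{j,l}\|_2/a_l$. Let $\bar\xi_l$ be the average of $N_l=\lceil2^la_l/a\rceil$ copies of $\xi_l$, all copies at all scales being independent. Set $V=u+\sum_l\bar\xi_l$, where the sum is empty if $a=0$. Then $\E V=v$ and
\[
\E\|V-v\|_2^2\le\sum_l\frac{a_l^2}{N_l}\le a\sum_l2^{-l}a_l=a^2 .
\]
So $\E\|V\|_2^2\le\|v\|_2^2+a^2\le145K^2L^2\|v\|_2^2$. Moreover, every value of $V$ satisfies
\[
\rank Q_eV\le\tfrac54k_e\sum_l4^{-l}N_l\le\tfrac54\big(1+\tfrac43\big)k_e\le3k_e .
\]
By \eqref{eq:rank}, each value lies in $\Sigma_5$, and the sum or difference of two values lies in $\Sigma_8$.
\end{proof}

Let $B$ be the Euclidean unit ball of $\HH$. Since $\langle g,v\rangle=\E\langle g,V\rangle$ and $145<13^2$, we obtain for every $g\in\HH$
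\begin{equation}\label{eq:hull}
\sup_{v\in\CC\cap B}\langle g,v\rangle\le13KL\sup_{z\in\Sigma_5\cap B}\langle g,z\rangle .
\end{equation}

\subsection{The relation between the RIP and the $D$-SNSP}
For the $\ell^1$ norm, Cai and Zhang \cite{CZ} derived recovery from the RIP by writing a vector as an average of sparse ones. Theorem \ref{thm:key} allows the same step here.

\begin{theorem}\label{thm:rip}
Let the maps $\Phi_e$ be $K$-compatible. Suppose that
\[
\big|\|Az\|_2^2-\|z\|_2^2\big|\le\delta\|z\|_2^2\quad\text{for all }z\in\Sigma_8,
\]
with $\delta\le1/(200K^2L^2)$. Then $A$ has the $D$-SNSP with $\gamma=1/2$.
\end{theorem}
\begin{proof}
Let $v\in\CC$ and $M=A^TA-I$. Let $V,V'$ be independent copies of the vector in Theorem \ref{thm:key}. As $V\pm V'\in\Sigma_8$, polarization gives $|\langle V,MV'\rangle|\le\frac\delta2(\|V\|_2^2+\|V'\|_2^2)$. Taking expectations,
\[
\big|\|Av\|_2^2-\|v\|_2^2\big|\le\delta\,\E\|V\|_2^2\le\tfrac34\|v\|_2^2.\qedhere
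\]
\end{proof}

\section{Good and bad dictionaries for matrices and tensors}\label{sec:tensor}
Let $\HH=\R^{n_1}\otimes\dots\otimes\R^{n_d}$ with $d\ge2$. For $\alpha\subset\{1,\dots,d\}$, let $x_\alpha$ be the unfolding of $x$ whose rows are indexed by the modes in $\alpha$. Let $\TT$ be a tree of subsets with root $\{1,\dots,d\}$ and leaves $\{1\},\dots,\{d\}$. Each inner node is the disjoint union of at least two and at most $h$ children.

Given positive integers $r_\alpha$ and $s_j\le n_j$, the \emph{tree model} $\Sigma$ consists of the tensors $x$ such that
\begin{itemize}
\item $\rank x_\alpha\le r_\alpha$ for every node $\alpha$ other than the root;
\item $x_{\{j\}}$ has at most $s_j$ nonzero rows for every $j$.
\end{itemize}
Sparsity constraints with $s_j=n_j$ are omitted. This is a simultaneous structure with $L\le3d$, and it contains the standard basis of $\HH$. With $r_{\rm root}=1$, put
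\begin{align*}
P&=\sum_js_jr_{\{j\}}+\sum_{\alpha\text{ inner}}r_\alpha\prod_{\beta\text{ child of }\alpha}r_\beta,\\
\Lambda&=\sum_js_j\log(en_j/s_j).
\end{align*}
Below, $C$ and $c$ are positive absolute constants.

\subsection{Recovery from random measurements}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a tree model, and let $A$ have independent $N(0,1/m)$ entries, where
\[
m\ge C\,5^h d^2\,(P\log d+\Lambda).
\]
With probability at least $1-e^{-m/32}$, the following holds for all $x_0\in\HH$ and all $b,\epsilon$ with $\|Ax_0-b\|_2\le\epsilon$. Every solution of \eqref{eq:P} satisfies
\[
\|\hat x-x_0\|_2\le2\sigma(x_0)+4\epsilon .
\]
In particular, all signals in $\Sigma$ are recovered exactly when $\epsilon=0$.
\end{theorem}

We need two more lemmas. The first is the error bound for the hierarchical singular value decomposition \cite{Gr}, with sparsity added. The second follows the covering argument of \cite{RSS}.

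\begin{lemma}\label{lem:comp}
The maps defining a tree model are $1$-compatible.
\end{lemma}
\begin{proof}
Fix $z$ and the levels $t_e$. For a rank constraint at a node $\alpha$, let $\Pi_e$ act on the modes in $\alpha$ as the orthogonal projection onto the leading $t_e$ left singular vectors of $z_\alpha$. For a sparsity constraint, let $\Pi_e$ keep the $t_e$ slices on which $z$ is largest. If $t_e$ exceeds the number available, keep all of them. In both cases $\|z-\Pi_ez\|_2=\tau_{t_e}(\Phi_ez)$.

Number the rank constraints by nonincreasing $|\alpha|$, put the sparsity constraints last, and set $z'=\Pi_L\cdots\Pi_1z$. Every projection applied after the one at $\alpha$ acts on modes that lie all inside $\alpha$ or all outside $\alpha$. It multiplies the unfolding at $\alpha$ on the left or on the right, and so cannot raise its rank. The coordinate projections commute, so $z'$ also meets the sparsity levels. Finally,
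\[
z-z'=\sum_e\Pi_L\cdots\Pi_{e+1}(I-\Pi_e)z,
\]
and the triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
For $0<\eta\le1$, the set $\Sigma_5\cap B$ can be covered by $N(\eta)$ balls of radius $\eta$, where
\[
\log N(\eta)\le5^{h+1}P\log(6d/\eta)+5\Lambda .
\]
\end{lemma}
\begin{proof}
Let $z\in\Sigma_5\cap B$. For a node $\alpha$ other than the root, let $F_\alpha$ be an orthonormal basis of the column space of $z_\alpha$, padded with zeros to $5r_\alpha$ columns. Let $F_{\rm root}$ be the single column $z$. For each child $\beta$ of $\alpha$, the projection $F_\beta F_\beta^T$ on the modes in $\beta$ fixes $z$. Hence
\[
F_\alpha=\Big(\bigotimes_\beta F_\beta\Big)G_\alpha,\qquad G_\alpha=\Big(\bigotimes_\beta F_\beta\Big)^TF_\alpha .
\]
At a leaf put $G_{\{j\}}=F_{\{j\}}$, which has at most $5s_j$ nonzero rows. There are at most $e^{5\Lambda}$ ways to choose, for every $j$, a set of $\min(5s_j,n_j)$ rows containing these.

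Once the sets are fixed, $z$ is a multilinear function of fewer than $2d$ matrices $G_\alpha$. They have operator norm at most one, and at most $5^{h+1}P$ entries in total. Moving one $G_\alpha$ by $\eta/(2d)$ within its operator norm ball moves $z$ by at most $\eta/(2d)$. The unit ball of a normed space of dimension $k$ has an $\eta/(2d)$-net of size at most $(6d/\eta)^k$. Taking the product of these nets proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $w(T)=\E\sup_{z\in T}\langle g,z\rangle$, with $g$ standard Gaussian. By \eqref{eq:hull}, the two lemmas and Dudley's inequality,
\[
w(\CC\cap B)\le Cd\int_0^1\!\sqrt{\log N(\eta)}\,d\eta\le\sqrt m/8
\]
when the constant in the theorem is large enough. We may also assume $m\ge16$. Gordon's theorem \cite[Prop.~3.3]{Tr} states that, with probability at least $1-e^{-t^2/2}$, all unit vectors $v\in\CC$ satisfy
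\[
\sqrt m\,\|Av\|_2\ge\sqrt{m-1}-w(\CC\cap B)-t .
\]
Taking $t=\sqrt m/4$ gives the $D$-SNSP with $\gamma=1/2$. Now apply Theorem \ref{thm:stab}.
\end{proof}

The table in the introduction follows by taking $n_j=n$ and $r\le s\le n$, with $s_j=n$ in the last three cases.
\begin{itemize}
\item Sparse low rank matrices have $d=2$ and $P=2rs+r^2$.
\item Multilinear rank corresponds to the tree whose only inner node is the root. Here $P=dnr+r^d$.
\item Tensor trains correspond to the binary tree with nodes $\{1,\dots,j\}$ of rank $r$. The other leaves automatically have rank at most $\min(n,r^2)$, so $P\le2dnr^2$.
\item Hierarchical rank $r$ means a binary tree with all ranks $r$, so $P\le d(nr+r^3)$. This model contains every tensor of CP rank at most $r$, that is, every sum of $r$ rank one tensors.
\end{itemize}

\begin{remark}
For fixed $d$ (at least three in the tensor cases) no decoder does better in order. The four tree models above contain linear subspaces of dimensions $rs$, $\max(nr,r^d)$, $nr^2$ and $\max(nr,r^3)$, and the CP model contains one of dimension $nr$. The matrix $A$ must be injective on these subspaces. The term $s\log(en/s)$ is already needed for robust recovery of $s$-sparse vectors, by the usual packing argument.
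\end{remark}

Inequality \eqref{eq:hull} is not tied to Gaussian matrices. The next result gives the sampling rate of \cite{MRD} for quadratic measurements at every rank.

\begin{theorem}
Let $\Sigma$ be the $n\times n$ matrices of rank at most $r\le s$ with at most $s$ nonzero rows and columns. Let $(Ax)_i=g_i^Txg_i/\sqrt m$, with $g_i$ independent standard Gaussian vectors, and restrict \eqref{eq:P} to symmetric matrices. If $m\ge CH$, where $H=rs+s\log(en/s)$, then with probability at least $1-e^{-cm}$ the bound \eqref{eq:err} holds with $\gamma=c$ for all symmetric $x_0$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the set of symmetric unit vectors in $\CC$. Mendelson's small ball inequality \cite[Prop.~5.1]{Tr} states that, with probability at least $1-e^{-t^2/2}$,
\[
\inf_{v\in\Gamma}\sqrt m\,\|Av\|_2\ge\tfrac12\theta\sqrt m-2\omega-\tfrac12t .
\]
Here $\theta=\inf_{v\in\Gamma}\mathbb P(|g_1^Tvg_1|\ge1)$ and
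\[
\omega=\E\sup_{v\in\Gamma}m^{-1/2}\sum_i\varepsilon_i\,g_i^Tvg_i ,
\]
with independent random signs $\varepsilon_i$. The variable $\zeta=g_1^Tvg_1$ has $\E\zeta^2\ge2$, and $\E\zeta^4\le81(\E\zeta^2)^2$ by hypercontractivity. The Paley--Zygmund inequality gives $\theta\ge1/324$.

By \eqref{eq:hull}, we may replace $\Gamma$ by $\Sigma_5\cap B$ in $\omega$ at the cost of a constant factor. On this set $|\tr z|\le\sqrt{5r}$. The variable $g_i^Tzg_i-\tr z$ is linear in $z$ and has subexponential norm at most $C\|z\|_2$. Bernstein's inequality and chaining, with Lemma \ref{lem:cover}, therefore give
\begin{align*}
\omega&\le C\sqrt r+C\int_0^1\Big(\sqrt{\log N(\eta)}+\frac{\log N(\eta)}{\sqrt m}\Big)d\eta\\
&\le C\sqrt H .
\end{align*}
With $t=\sqrt m/648$ we obtain $\|Av\|_2\ge c$ on $\Gamma$. The proof of Theorem \ref{thm:stab} applies, since $\hat x-x_0$ is symmetric.
\end{proof}

\subsection{Two dictionaries that fail}
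Both the choice of the atoms and their normalization matter. First, keep the directions of $D$ but give the atoms unit Euclidean length. The result is inadmissible in the sense of \cite{CWW}: it allows no compression at all. The analogous defect of the $k$-support norm is noted in \cite{TGV}.

\begin{proposition}
Let $\Sigma$ be a tree model with all $r_\alpha\ge2$ (except at the root) and all $s_j\ge2$. Let $R$ be defined by \eqref{eq:norm} with $\|\cdot\|_2$ in place of $f$. If $\ker A\ne\{0\}$, then \eqref{eq:P} with $\epsilon=0$ fails for some $x\in\Sigma$.
\end{proposition}
\begin{proof}
Let $E_1,\dots,E_N$ be the standard basis of $\HH$. Choose $v=\sum_iv_iE_i\in\ker A$ and a basis tensor $x$ with $\langle x,v\rangle<0$. Each $x+tNv_iE_i$ lies in $\Sigma$, so
\begin{align*}
R(x+tv)&\le\frac1N\sum_i\|x+tNv_iE_i\|_2\\
&=1+t\langle x,v\rangle+O(t^2).
\end{align*}
For small $t>0$ this is less than $1=R(x)$.
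\end{proof}

Second, take only the unit rank one tensors as atoms. The synthesis norm is then the tensor nuclear norm.

\begin{proposition}\label{prop:nuc}
Let $x\in(\R^n)^{\otimes d}$ have CP rank $k\ge1$, and let $\rank x_{\{1\}}=r$. Let $A$ be Gaussian with $m\le(n-r)k$. Then almost surely $x$ does not minimize the tensor nuclear norm on $x+\ker A$.
\end{proposition}
\begin{proof}
Fix an optimal decomposition $x=\sum_i\lambda_iu_i\otimes w_i$, with $\lambda_i>0$, unit vectors $u_i$, and unit rank one tensors $w_i$ of order $d-1$. Projecting the first mode onto the column space $U$ of $x_{\{1\}}$ does not raise the cost, so we may assume $u_i\in U$. Let $W$ be the span of the $w_i$. Expanding $x$ in a basis chosen among them shows that $\dim W\ge k$.

If $x$ is a minimizer, then the norm has a subgradient $Z=A^T\mu$ at $x$. It satisfies $\langle Z,y\rangle\le1$ for all atoms $y$, with equality at each $u_i\otimes w_i$. So the contraction of $Z$ with $w_i$ equals $u_i$. Thus $Z\ne0$, and $Z$ is orthogonal to $U^\perp\otimes W$. This fixed subspace has dimension at least $m$, so almost surely $A$ maps it onto $\R^m$. That forces $\mu=0$, a contradiction.
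\end{proof}

By counting parameters, a generic $r\times\dots\times r$ tensor has CP rank at least $r^{d-1}/d$. For multilinear rank $r\le n/2$, the tensor nuclear norm therefore needs more than $nr^{d-1}/(2d)$ measurements. For even $d$, the tensor product of $d/2$ matrices of rank $r$ has tensor train rank $r$. Its unfolding along the odd modes has rank $r^{d/2}$, so it needs more than $(n-r)r^{d/2}$ measurements. Theorem \ref{thm:main} recovers it from $O(nr^2d^3\log d)$.

\begin{remark}
Our results concern the number of measurements and not the running time. When all ranks are one and there is no sparsity, $\|\cdot\|_D$ is the tensor nuclear norm, which is NP-hard to compute \cite{FL}. We also do not know whether the factor $d^2\log d$ in Theorem \ref{thm:main} can be removed. What the results settle is that, for these models and fixed $d$, requiring the decoder to be convex costs only a constant factor.
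\end{remark}

\end{document}
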